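\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\sh}{\mathrm{Sh}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\edge}[1]{\stackrel{#1}{\longleftrightarrow}}

\title{Shuffle groups without the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A deck of $kn$ cards, cut into $k$ equal piles, can be perfectly interleaved in $k!$ ways. Amarra, Morgan and Praeger showed that these shuffles generate the alternating or symmetric group for three doubly infinite families of pairs $(k,n)$. Xia, Zhang, Zhang and Zhu then settled all remaining pairs. Both papers rely on the Classification of the Finite Simple Groups and on computer calculations. We give a short proof, for all pairs at once, which uses neither. We write down a cycle of length $3$ or $5$ and apply a classical theorem of Jordan.
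\end{abstract}

\maketitle

\section{Introduction}

A dealer who shuffles perfectly leaves nothing to chance, and so we may ask exactly which orderings of the deck the dealer can produce. For a deck cut into two piles, the answer was found by Diaconis, Graham and Kantor \cite{DGK}. Medvedoff and Morrison \cite{MM} took up the same question for a dealer with $k$ hands.

Let $k,n\geqslant 2$ and write $[u]=\{0,\dots,u-1\}$. Number the cards by $[kn]$, so that pile $a\in[k]$ consists of the cards $an+b$ with $b\in[n]$. The standard shuffle $\sigma$, and the rearrangement $\rho_\tau$ of the piles by $\tau\in\sym(k)$, are the permutations
\[
\sigma: an+b\mapsto kb+a, \qquad \rho_\tau: an+b\mapsto a^\tau n+b .
\]
Following \cite{AMP}, for $P\leqslant\sym(k)$ we put $\sh(P,n)=\langle\sigma,\rho_\tau\mid\tau\in P\rangle$. The $k!$ perfect shuffles $\rho_\tau\sigma$ generate $\sh(\sym(k),n)$. This group is a wreath product if $n$ is a power of $k$ \cite{MM}, and an affine group if $k=4$ and $n$ is an odd power of $2$ \cite{CHMW}. Extending conjectures made in \cite{MM} for three and four piles, Cohen, Harmse, Morrison and Wright predicted that there are no further exceptions.

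\begin{conj}[{\cite[Conjecture 1.1]{CHMW}}]\label{conj}
Let $k\geqslant3$. Then $\sh(\sym(k),n)$ contains $\alt(kn)$, unless $n$ is a power of $k$, or $k=4$ and $n$ is a power of $2$.
\end{conj}

Amarra, Morgan and Praeger \cite{AMP} proved the conjecture for the three families listed in Corollary~\ref{cor:families} below, with a separate argument for each. Their tools include Bochert's bound on minimal degrees, the determination of the maximal subgroups of $\alt(u)$ and $\sym(u)$, the theorem of \cite{DGK}, and {\sc Magma}. The second of these depends on the Classification of the Finite Simple Groups.

The whole conjecture was proved by Xia, Zhang, Zhang and Zhu \cite{XZZZ} (see also \cite{Z}). They first show that the group is $2$-transitive. They then appeal to the classification of $2$-transitive groups, to bounds on fixed point ratios, and to a computation for $k=3$ and $n\leqslant92$. They also record an unpublished proof by Kantor for $k\geqslant4$ and $k\nmid n$, which uses the Classification too. Recently Marsh \cite{Marsh} obtained the stronger result that the cyclic rearrangements of the piles suffice. His proof again passes through $2$-transitivity and through fixed point ratio bounds that rest on the Classification.

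\subsection{Main results}

We give an elementary proof of Conjecture~\ref{conj}, in the following precise form.

\begin{thm}\label{thm:main}
Suppose that $k\geqslant3$, that $n$ is not a power of $k$, and that $n$ is not a power of $2$ if $k=4$. Then
\[
\sh(\sym(k),n)=\begin{cases}
\alt(kn) & \text{if $n\equiv0$, or if $n\equiv2$ and $k\equiv0$ or $1 \pmod 4$,}\\
\sym(kn) & \text{otherwise.}
\end{cases}
\]
\end{thm}

The main result of \cite{AMP} is a special case.

\begin{cor}\label{cor:families}
Suppose that one of the following holds:
\begin{enumerate}
\item $k>n\geqslant2$ and $(k,n)\neq(4,2)$;
\item $k=\ell^e\neq4$ and $n=\ell^f$, where $\ell\geqslant2$ and $e\nmid f$;
\item $k=2^e\geqslant4$ and $n$ is not a power of $2$.
\end{enumerate}
Then $\sh(\sym(k),n)$ is $\alt(kn)$ or $\sym(kn)$, as specified in Theorem~$\ref{thm:main}$.
\end{cor}

The key is to set $\sigma$ aside and work with two copies of $\sym(k)$. One consists of the $\rho_\tau$, which permute the piles. The other consists of their conjugates
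\[
\beta_\tau=\sigma^{-1}\rho_\tau\sigma : kb+a\mapsto kb+a^\tau \qquad (a\in[k],\ b\in[n]),
\]
which permute the residues modulo $k$. Define
\[
H(k,n)=\langle\rho_\tau,\beta_\tau\mid\tau\in\sym(k)\rangle\leqslant\sh(\sym(k),n).
\]

\begin{thm}\label{thm:H}
If $k\geqslant3$, $k\nmid n$ and $(k,n)\neq(4,2)$, then $H(k,n)$ contains $\alt(kn)$.
\end{thm}

To prove this we interchange two piles, interchange two residues, and multiply. The product behaves periodically along each pile, except near the ends. A suitable power removes the periodic part and leaves a permutation of at most five cards. Primitivity is checked in Section~\ref{sec:prim}, and the short cycles are found in Section~\ref{sec:cycles}.

Leaving $\sigma$ out makes the general case easy. If $n=k^jm$ with $k\nmid m$, then $\sh(\sym(k),n)$ contains a copy of $H(k,m)$ which ignores the last $j$ digits of a card in base $k$. In Section~\ref{sec:digits} we recover these digits one at a time, and so obtain Theorem~\ref{thm:main}. Section~\ref{sec:power} identifies the groups in the excluded cases.

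\subsection{Summary and questions}

Theorem~\ref{thm:main} is due to \cite{XZZZ}, and our contribution is its proof. Beyond routine facts about permutations, we quote only Jordan's theorem and the simplicity of the alternating groups. The factorisation $n=k^jm$ and the action on digits are also used in \cite{XZZZ} and \cite{Marsh}. Elements like those of Lemma~\ref{lem:slide} appear, as commutators, in \cite{Marsh}. Lemma~\ref{lem:product} is known from the theory of reversible gates, and we include a proof.

The paper \cite{AMP} also studies $\sh(P,n)$ for proper subgroups $P$ of $\sym(k)$. Its theorems on the power case and on primitivity have short proofs, given in Proposition~\ref{prop:power} and Remark~\ref{rem:prim}. We do not need, and do not reprove, its results for $2$-transitive $P\neq\sym(k)$ or for cascading shuffle groups. Our use of transpositions also leaves the following open.

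\begin{qn}
Can Marsh's determination of $\sh(C_k,n)$ be obtained without the Classification?
\end{qn}

\section{Preliminaries}

Throughout, $k$ and $n$ are integers greater than $1$, and $N=kn$. Permutations act on the right, and $g^h=h^{-1}gh$. For $i\in[k]$, the \emph{class} $\K_i$ is the set of cards congruent to $i$ modulo $k$.

\begin{lem}[{\cite[Theorem 1]{MM}}]\label{lem:parity}
We have $\sh(\sym(k),n)\leqslant\alt(N)$ if and only if $n\equiv0\pmod4$, or $n\equiv2\pmod4$ and $k\equiv0$ or $1\pmod4$.
\end{lem}

\begin{proof}
If $\tau$ is a transposition, then $\rho_\tau$ is a product of $n$ transpositions. The inversions of $\sigma$ are the pairs $an+b$, $a'n+b'$ with $a<a'$ and $b>b'$. So all generators are even exactly when both $n$ and $\binom k2\binom n2$ are even.
\end{proof}

\subsection{Permutation group concepts and results}

The \emph{support} of a permutation is the set of points it moves. Recall that if an element of a group maps some point of a block $\Delta$ into $\Delta$, then it preserves $\Delta$.

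\begin{thm}[Jordan; see {\cite[Theorems 3.3A and 3.3E]{DM}}]\label{thm:jordan}
A primitive subgroup of $\sym(u)$ contains $\alt(u)$ if it contains a $3$-cycle, or a $p$-cycle for some prime $p\leqslant u-3$.
\end{thm}

We use two standard facts, both of which follow by tracing points.
\begin{enumerate}
\item[(F1)] If the supports of two permutations have exactly one point in common, then their commutator is a $3$-cycle.
\item[(F2)] Given involutions $s$ and $t$, form the graph on the underlying set with an \emph{$s$-edge} for each transposition of $s$ and a \emph{$t$-edge} for each transposition of $t$. If a component is a path with $v$ vertices, then $st$ acts on it as a $v$-cycle.
\end{enumerate}

For the next lemma, see \cite[Section 7]{Salo}, and compare \cite{BKS,Sel}.

\begin{lem}\label{lem:product}
Let $X$, $Y$, $Z$ be finite sets with $|X|,|Z|\geqslant3$ and $|Y|\geqslant2$. Let $\alt(X\times Y)$ and $\alt(Y\times Z)$ act on $X\times Y\times Z$, each fixing the remaining coordinate. Then the group $L$ that they generate contains $\alt(X\times Y\times Z)$.
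\end{lem}

\begin{proof}
Choose distinct $y,y'\in Y$, distinct $z,z'\in Z$, and a $3$-cycle $\alpha$ on $X$. For $u\in Y\times Z$, let $\alpha_u$ act as $\alpha$ on $X\times\{u\}$ and fix all other points. The product $g=\prod_{v\in Z}\alpha_{(y,v)}$ lies in $\alt(X\times Y)$. Let $h\in\alt(Y\times Z)$ be the $3$-cycle $(y,z)\mapsto(y',z)\mapsto(y',z')\mapsto(y,z)$. Conjugation by $h$ changes just one factor of $g$, and so
\[
g^{-1}g^h=\alpha_{(y,z)}^{-1}\,\alpha_{(y',z)} .
\]
This is a nontrivial even permutation supported in $X\times Y\times\{z\}$. Since $|X\times Y|\geqslant 6$, the alternating group on this set is simple. It is therefore generated by the conjugates of $g^{-1}g^h$ under $\alt(X\times Y)$.

Thus $L$ contains the alternating group on each set $X\times Y\times\{z\}$ and, by symmetry, on each set $\{x\}\times Y\times Z$. In particular, the $3$-cycles in $L$ generate a transitive group. A $3$-cycle preserves every block of size at least $2$, as otherwise it would move at least four points. Hence $L$ is primitive, and Theorem~\ref{thm:jordan} applies.
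\end{proof}

\section{Primitivity of $H(k,n)$ when $k\nmid n$}\label{sec:prim}

In this section and the next we assume that $k\geqslant3$ and $k\nmid n$, and we write $H=H(k,n)$. Cards are added modulo $N$. For distinct $i,j\in[k]$, let $w_{i,j}$ be the permutation which adds $k$ to each card of $\K_i$, subtracts $k$ from each card of $\K_j$, and fixes the rest. It acts as an $n$-cycle on each of $\K_i$ and $\K_j$.

\begin{lem}\label{lem:slide}
Each $w_{i,j}$ lies in $H$.
\end{lem}

\begin{proof}
The map $c:x\mapsto x+n$ is a cyclic rearrangement of the piles, so $c\in H$. Take $a\in[k]$ with $a+n\equiv-1\pmod k$. Then $a\neq k-1$, because $k\nmid n$. The element $\beta_{(a,a+1)}$ interchanges $x$ and $x+1$ for each $x\in\K_a$. Its conjugate $t$ by $c$ therefore interchanges $x$ and $x+1$ for each $x\in\K_{k-1}$. Now $\beta_{(0,k-1)}\,t$ acts by
\[
x\mapsto x+k-1\mapsto x+k\quad(x\in\K_0),\qquad
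x\mapsto x-k+1\mapsto x-k\quad(x\in\K_{k-1}),
\]
and fixes all other cards. So $w_{0,k-1}\in H$, and its conjugates by the $\beta_\tau$ are all the $w_{i,j}$.
\end{proof}

\begin{lem}\label{lem:prim}
The group $H$ is primitive on $[N]$.
\end{lem}

\begin{proof}
The $w_{i,j}$ and the $\beta_\tau$ generate a transitive group. Let $\Delta$ be a block for $H$ containing $0$ and some card $y\neq0$.

We claim that $\Delta\not\subseteq\K_0$. Suppose otherwise. A power of $w_{0,1}$ maps $y$ to $0$ and $0$ to $N-y$, so $N-y\in\Delta$. We may therefore assume that $y\geqslant N/2$, so that $y$ is not in pile $0$. Applying some $\rho_\tau$ with $0^\tau=0$, we may further assume that $y$ is in pile $2$. Then $\rho_{(0,1)}$ fixes $y$ and maps $0$ to $n$. Hence $n\in\Delta\subseteq\K_0$, contrary to $k\nmid n$.

The $w_{i,j}$ with $i,j\neq0$ and the $\beta_\tau$ with $0^\tau=0$ all fix the card $0$, so they preserve $\Delta$. As $k\geqslant3$, they generate a group which is transitive on $[N]\setminus\K_0$. By the claim, $\Delta$ contains this set. Thus $|\Delta|>N/2$, and so $\Delta=[N]$.
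\end{proof}

\begin{rem}\label{rem:prim}
A similar argument shows, for every $n$, that $\sh(P,n)$ is primitive when $P$ is primitive and not regular \cite[Theorem 1.6]{AMP}. The group is transitive, since $\sigma^{-1}$ followed by a suitable $\rho_\tau$ takes $kb+a$ to $b$. Let $\Delta\neq\{0\}$ be a block containing $0$. The shuffle $\sigma$ fixes $0$ and multiplies the cards of pile $0$ by $k$, so $\Delta$ meets some pile $a\neq0$. Then $\rho_\tau$ preserves $\Delta$ whenever $\tau$ lies in one of the stabilisers $P_0$, $P_a$. These are distinct maximal subgroups of $P$, so they generate $P$. Hence $\sh(P,n)$ preserves $\Delta$, and $\Delta=[N]$.
\end{rem}

\section{Short cycles in $H(k,n)$ when $k\nmid n$}\label{sec:cycles}

In this section all congruences are modulo $k$. There are two cases, according to whether or not $k$ divides $2n$.

\begin{lem}\label{lem:generic}
If $k\nmid2n$, then $H$ contains a $3$-cycle or a $5$-cycle.
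\end{lem}

\begin{proof}
Take $r\in[k]$ with $r\equiv2n$, so that $r\neq0$. Put $s=\rho_{(0,1)}$ and $t=\beta_{(0,r)}$, and consider the graph of (F2). Its $s$-edges are the pairs $\{x,x+n\}$ with $x\in[n]$, and its $t$-edges are the pairs $\{y,y+r\}$ with $y\in\K_0$. The support of $s$ is $[2n]$. Exactly one $t$-edge has just one end in $[2n]$, namely
\[
E=\{2n-r,\,2n\}.
\]

Call an $s$-edge \emph{inner} if $t$ moves both of its ends. A component with no inner edge contains at most one $t$-edge. It is therefore a path with at most four vertices, and it has three vertices exactly when it contains $E$. So if there are no inner edges, then $(st)^4$ is a $3$-cycle by (F2).

Now suppose that $\{x,x+n\}$ is inner. Its ends lie in different classes, which must be $\K_0$ and $\K_r$. We cannot have $x\equiv0$ and $x+n\equiv r$, since $n\not\equiv2n$. Hence $x\equiv r$ and $x+n\equiv0$. It follows that $3n\equiv0$ and $r\leqslant x<n$. The component containing this edge is the path
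\[
(x-r+n)\edge{s}(x-r)\edge{t}x\edge{s}(x+n)\edge{t}(x+n+r)\edge{s}(x+r),
\]
where the last vertex is omitted if $x+n+r\geqslant2n$, that is, if the second $t$-edge is $E$. The path goes no further, because $x-r+n\equiv x+r\equiv n$, and $t$ fixes the cards congruent to $n$.

So this component has six vertices, unless $x=n-r$, when it has five. The value $x=n-r$ does give an inner edge, since $0<n-r<n$ and $n-r\equiv-n\equiv r$. Consequently the component containing $E$ is a path with five vertices, and every other component is a path with $1$, $2$, $4$ or $6$ vertices. By (F2), $(st)^{12}$ is a $5$-cycle.
\end{proof}

For example, if $(k,n)=(3,4)$, then $r=2$ and the paths are $(4,0,2,6,8)$, $(7,3,5,1)$, $(9,11)$ and $(10)$.

\begin{lem}\label{lem:half}
If $k\mid2n$ and $(k,n)\neq(4,2)$, then $H$ contains a $3$-cycle.
\end{lem}

\begin{proof}
Here $k=2r$ with $r\geqslant2$, and $n\equiv r$. Put $s=\rho_{(0,2)}$ and $t=\beta_{(r-1,r)}$. The transpositions of $t$ are the $(y-1,y)$ with $y\in\K_r$. Since $2n\equiv0$, conjugation by $s$ exchanges those lying inside pile $0$ with those lying inside pile $2$. The only others that meet pile $0$ or pile $2$ are $(n-1,n)$ and $(3n-1,3n)$, and their conjugates are $(3n-1,n)$ and $(n-1,3n)$. Therefore $H$ contains
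\[
h=t\,t^s=(n-1,\,3n-1)(n,\,3n).
\]
Conjugating $h$ by $\rho_{(2,3)}$ and by $w_{r,0}$, we obtain
\[
h_1=(n-1,\,4n-1)(n,\,2n),\qquad h_2=(n-1,\,3n-1)(n+k,\,3n+k).
\]
The cards moved by $h_2$ lie in $\K_{r-1}\cup\K_r$, and the only cards of this set moved by $h_1$ are $n-1$ and $n$. Now $h_2$ moves $n-1$. It moves $n$ only if $N$ divides $k$ or $2n+k$. Neither is possible, since
\[
N-(2n+k)=(k-2)(n-1)-2>0
\]
when $k\geqslant4$ and $(k,n)\neq(4,2)$. So the supports of $h_1$ and $h_2$ meet only in $n-1$, and (F1) gives a $3$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:H}$]
By Lemmas~\ref{lem:prim}, \ref{lem:generic} and~\ref{lem:half}, the group $H$ is primitive and contains a $3$-cycle or a $5$-cycle. If $N\geqslant8$, then Theorem~\ref{thm:jordan} applies. Otherwise $(k,n)=(3,2)$. In that case $\rho_{(0,1)}\beta_{(0,2)}=(0,2)(1,3)\cdot(0,2)(3,5)$ is a $3$-cycle, and Theorem~\ref{thm:jordan} applies again.
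\end{proof}

\section{Recovering the remaining digits}\label{sec:digits}

We now allow $k$ to divide $n$. Given a factorisation $N=pdq$, each card can be written uniquely as
\[
x=(x_1d+x_2)q+x_3\qquad\text{with } x_1\in[p],\ x_2\in[d],\ x_3\in[q].
\]
For $L\leqslant\sym(d)$, let $L_{p,q}$ be the copy of $L$ in $\sym(N)$ which acts on $x_2$ and leaves $x_1$ and $x_3$ unchanged. For instance, the $\rho_\tau$ form $\sym(k)_{1,n}$ and the $\beta_\tau$ form $\sym(k)_{n,1}$.

\begin{lem}\label{lem:shift}
If $k\mid p$, then $(L_{p,q})^\sigma=L_{p/k,\,kq}$.
\end{lem}

\begin{proof}
Write $x_1=a(p/k)+x_1'$ with $a\in[k]$ and $x_1'\in[p/k]$. Then $x=an+b$, where $b=(x_1'd+x_2)q+x_3\in[n]$. Hence $x^\sigma=(x_1'd+x_2)kq+(kx_3+a)$. So for the factorisation $N=(p/k)\,d\,(kq)$, the middle coordinate of $x^\sigma$ is $x_2$, and the other two coordinates depend only on $x_1$ and $x_3$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
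Let $G=\sh(\sym(k),n)$, and write $n=k^jm$ with $j\geqslant0$ and $k\nmid m$. The hypotheses say that $m\geqslant2$ and $(k,m)\neq(4,2)$.

The group $G$ contains $\sym(k)_{1,n}$. By Lemma~\ref{lem:shift}, it also contains $\sym(k)_{m,k^j}$, the conjugate of $\sym(k)_{n,1}$ by $\sigma^j$. Write each card as $yk^j+z$ with $y\in[km]$ and $z\in[k^j]$. Both subgroups leave $z$ unchanged, and they act on $y$ as the $\rho_\tau$ and the $\beta_\tau$ of a deck of $km$ cards. So they generate $H(k,m)_{1,k^j}$. By Theorem~\ref{thm:H}, the inclusion
\begin{equation}\label{eq:ind}
\alt(M)_{1,q}\leqslant G
\end{equation}
holds for $(M,q)=(km,k^j)$.

Suppose that \eqref{eq:ind} holds, where $N=Mq$, $km\mid M$ and $k\mid q$. Conjugating by $\sigma^{-1}$ and using Lemma~\ref{lem:shift}, we find that $\alt(M)_{k,q/k}\leqslant G$. Write each card as $y(q/k)+z$ with $y\in[kM]$ and $z\in[q/k]$, and write
\[
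y=y_1M+y_2k+y_3\qquad\text{with }(y_1,y_2,y_3)\in[k]\times[M/k]\times[k].
\]
Then $\alt(M)_{1,q}$ acts as the alternating group on the pairs $(y_1,y_2)$, and $\alt(M)_{k,q/k}$ acts as the alternating group on the pairs $(y_2,y_3)$. Each leaves the other coordinates unchanged. Since $k\geqslant3$ and $M/k\geqslant m\geqslant2$, Lemma~\ref{lem:product} shows that \eqref{eq:ind} holds for $(kM,q/k)$.

After $j$ such steps we reach $(M,q)=(N,1)$, so $\alt(N)\leqslant G$. Lemma~\ref{lem:parity} now determines $G$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:families}$]
In each case $k\geqslant3$ and $n$ is not a power of $k$. If $k=4$, then either (1) holds with $n=3$ or (3) holds, so $n$ is not a power of $2$. Thus Theorem~\ref{thm:main} applies.
\end{proof}

\section{The power case}\label{sec:power}

For completeness we identify the groups excluded from Theorem~\ref{thm:main}, by proving \cite[Theorem 1.4]{AMP}. Let $k=\ell^e$ and $n=\ell^f$ with $\ell\geqslant2$. Using digits in base $\ell$, we identify $[k]$ with $[\ell]^e$ and $[N]$ with $[\ell]^{e+f}$. Wreath products are taken in product action, and affine groups act on these tuples of digits.

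\begin{prop}\label{prop:power}
Let $P\leqslant\sym(k)$ and $G=\sh(P,n)$.
\begin{enumerate}
\item If $e\mid f$, then $G=P\wr C_{1+f/e}$.
\item If $e\nmid f$ and $P=\sym(\ell)\wr\sym(e)$, then $G=\sym(\ell)\wr\sym(e+f)$.
\item If $e\nmid f$, $\ell$ is prime and $P=\AGL(e,\ell)$, then $G=\AGL(e+f,\ell)$.
\end{enumerate}
\end{prop}

\begin{proof}
Each $\rho_\tau$ acts on the first $e$ digits, and $\sigma$ moves these digits to the end. If $e\mid f$, then $\sigma$ cyclically permutes $1+f/e$ disjoint strings of $e$ digits, and (1) follows.

In (2) and (3), the generators of $G$ lie in the stated group. Let $g=\gcd(e,f)$, so that $g<e$. The powers of $\sigma$ rotate the digits by all multiples of $g$. So for each $i$, the group $G$ contains a copy of $P$ acting on the positions $ig,\dots,ig+e-1$, read modulo $e+f$. As $g<e$, any two adjacent positions lie in one such string. Hence $G$ contains all transpositions of adjacent positions, and so all permutations of the positions.

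In (2), $G$ also contains $\sym(\ell)$ acting on the first digit, which gives the result. In (3), $G$ contains $\AGL(2,\ell)$ acting on the first two digits. Permuting the positions, we obtain all translations along the coordinate axes and all elementary matrices, and these generate $\AGL(e+f,\ell)$.
\end{proof}

Part (1) gives $\sh(\sym(k),k^f)=\sym(k)\wr C_{f+1}$. Since $\sym(4)=\AGL(2,2)$, part (3) gives $\sh(\sym(4),2^f)=\AGL(f+2,2)$ for odd $f$, which includes the pair $(k,n)=(4,2)$. Together with Theorem~\ref{thm:main}, this determines $\sh(\sym(k),n)$ for all $k\geqslant3$ and $n\geqslant2$.

\end{document}
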